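\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\met}{\operatorname{Met}}
\newcommand{\ult}{\operatorname{UMet}}
\newcommand{\card}{\operatorname{Card}}
\newcommand{\GRP}{\mathrm{GRP}}
\newcommand{\ORD}{\mathrm{ORD}}
\newcommand{\MG}{\mathcal{MG}}
\newcommand{\UD}{\mathcal{UD}}
\newcommand{\VV}{\mathcal{V}}

\begin{document}

\title[Extensions and retracts]
{Simultaneous extensions of metrics of high power and retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 54E99, Secondary 54C15, 54C20}
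\keywords{$\omega_{\mu}$-metrics, Ultrametrics, Retracts,
Extension of metrics, Final compactness}

\begin{abstract}
Ishiki stated a simultaneous extension theorem for metrics with values
in a linearly ordered Abelian group whose Archimedean classes have
infinite coinitiality $\kappa$. We give a short, self-contained proof
for $\kappa=\omega_{0}$, and we show that the statement is false for
every uncountable $\kappa$. For all $\kappa$, we prove that its
conclusion holds for a non-empty closed subset exactly when that subset
is a retract. The extensor is given by one formula, built from an
arbitrary retraction. We also prove Ishiki's theorems on isometric
extensors of ultrametrics and on final compactness in full.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Hausdorff \cite{Ha} showed that a compatible metric on a closed subset
of a metrizable space extends to a compatible metric on the whole
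space. Nguyen Van Khue and Nguyen To Nhu \cite{NN} extended all such
metrics at once by a continuous operator. Ishiki \cite{I} took up the
same problem for the group-valued metrics of Sikorski \cite{Si}. The
main theorem of that paper, \cite[Theorem 1.2]{I}, asserts that every
closed subset of a space with an infinite metrizable gauge $\kappa$
admits a continuous monotone extensor of metrics. It is derived from
\cite[Theorem 1.1]{I}, which asserts that every non-empty closed subset
is a uniform retract.

\emph{These two statements cannot be proved at full strength: both are
false for every uncountable $\kappa$} (see Theorem \ref{thm:counter}).
In the present paper, we prove both for $\kappa=\omega_{0}$. For
arbitrary $\kappa$, we determine exactly which closed subsets satisfy
the conclusion of the extension theorem (see Theorem
\ref{thm:extensor}). The other two main results of \cite{I} are true,
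and we prove them with no loss of generality. Our Theorems
\ref{thm:retract}--\ref{thm:compact} are numbered like their
counterparts in the June 2022 arXiv version of \cite{I}. No result from
the references is used in the proofs.

\subsection{Basic definitions}

Throughout, $\kappa$ is an infinite regular cardinal and $G$ is a
non-zero linearly ordered Abelian group. The symbols $\lor$ and $\land$
denote maximum and minimum. Operations and inequalities between
functions are taken pointwise. For $s,t\in G_{\ge0}$, we write
$s\ll t$ if $ns<t$ for all integers $n\ge1$.

\begin{df}
We write $G\in\GRP(\kappa)$ if $G_{>0}$ contains a coinitial sequence
$(\delta_{\alpha})_{\alpha<\kappa}$ such that
$\delta_{\beta}\ll\delta_{\alpha}$ whenever $\alpha<\beta$. We call it
a \emph{rapid scale}. For a linearly ordered set $S$ with least element
$0$, we write $S\in\ORD(\kappa)$ if $S\setminus\{0\}$ contains a
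strictly decreasing coinitial sequence
$(\epsilon_{\alpha})_{\alpha<\kappa}$. We call it a \emph{scale}.
A set $S\subseteq G_{\ge0}$ is \emph{g-characteristic} if $0\in S$ and
$S\setminus\{0\}$ is coinitial in $G_{>0}$.
\end{df}

Since $\kappa$ is regular, these are the classes of \cite{I}, where
they are described by the coinitiality of the Archimedean classes of
$G$ and of $S\setminus\{0\}$.

A \emph{$G$-metric} is a $G$-valued function satisfying the usual
metric axioms. An \emph{$S$-ultrametric} takes values in $S$ and
satisfies the same axioms with $\lor$ in place of $+$. The prefix
``pseudo'' allows distinct points to have distance $0$. Such a distance
is \emph{complete} if all its Cauchy filters converge. The sets of
$G$-metrics and of $S$-ultrametrics inducing the topology of a space
$X$ are denoted by $\met(X;G)$ and $\ult(X;S)$. If $S$ is
g-characteristic in $G$, then $\ult(X;S)\subseteq\met(X;G)$. We call
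$\kappa$ a \emph{metrizable gauge} of $X$, and write
$\kappa\in\MG(X)$, if $\met(X;G)\ne\emptyset$ for some
$G\in\GRP(\kappa)$.

The topology of $\met(X;G)$ is generated by the sets
\[
\VV(d;\epsilon)=\{\,e\mid e\le d\lor\epsilon,\ d\le e\lor\epsilon\,\}
=\{\,e\mid e\lor\epsilon=d\lor\epsilon\,\},\qquad \epsilon\in G_{>0}.
\]
The inequalities are printed as strict ones in \cite{I}. Remark
\ref{rmk:strict} covers that reading as well.

\subsection{Main results}

A \emph{retraction} onto $A\subseteq X$ is a continuous map
$r\colon X\to A$ fixing every point of $A$. If one exists, $A$ is a
\emph{retract} of $X$. Non-empty closed subsets of ultrametric spaces
are classically known to be retracts; see \cite[Proposition 2.8]{Ke}
for spaces of sequences and \cite[Theorem 2.9]{BDHM} for a Lipschitz
version. The classical argument gives our first result.

\begin{thm}\label{thm:retract}
Let $G\in\GRP(\omega_{0})$ and $d\in\met(X;G)$. Every non-empty closed
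subset of $X$ is the image of a retraction that is uniformly continuous
with respect to $d$.
\end{thm}

We now turn to extensors. For $A\subseteq X$ and a g-characteristic
subset $S$ of $G$, the following conditions on a map
$\Phi\colon\met(A;G)\to\met(X;G)$ are considered in \cite{I}:
\begin{itemize}
\item[(A1)] $\Phi$ is continuous;
\item[(A2)] $\Phi(d)|_{A^{2}}=d$;
\item[(A3)] $d\le e$ implies $\Phi(d)\le\Phi(e)$;
\item[(A4)] $\Phi$ maps $\ult(A;G_{\ge0})$ into $\ult(X;G_{\ge0})$;
\item[(A5)] $\Phi$ maps $\ult(A;S)$ into $\ult(X;S)$;
\item[(A6)] $\Phi(d\lor e)=\Phi(d)\lor\Phi(e)$;
\item[(A7)] $\Phi(d)$ is complete whenever $d$ is.
\end{itemize}
Theorem 1.2 of \cite{I} claims statement (2) below for every closed
subset $A$. Our main result gives its exact range of validity.

\begin{thm}\label{thm:extensor}
Let $\kappa\in\MG(X)$, and let $A$ be a non-empty closed subset of $X$.
The following are equivalent.
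\begin{enumerate}
\item The set $A$ is a retract of $X$.
\item For every $G\in\GRP(\kappa)$ and every g-characteristic
$S\subseteq G$, some map $\Phi$ satisfies \textup{(A1)--(A6)}. If
$\met(X;G)$ has a complete member, then some map $\Phi$ satisfies
\textup{(A1)--(A7)}.
\item For every $G\in\GRP(\kappa)$, each member of $\met(A;G)$ extends
to a member of $\met(X;G)$.
\end{enumerate}
If $\kappa=\omega_{0}$, then all three statements hold.
\end{thm}

Statement (2) also holds for $A=\emptyset$; see Remark \ref{rmk:empty}.

For $S\subseteq\rr_{\ge0}$ and $d,e\in\ult(X;S)$, let
$\UD_{X}^{S}(d,e)$ be the infimum of all $\epsilon\in S\cup\{\infty\}$
with $d\lor\epsilon=e\lor\epsilon$.

\begin{thm}\label{thm:ult}
Let $S$ be g-characteristic in $\rr$, and let $A$ be a closed subset of
an ultrametrizable space $X$. There is a map
$\Upsilon\colon\ult(A;S)\to\ult(X;S)$ which is isometric with respect
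to $\UD_{A}^{S}$ and $\UD_{X}^{S}$ and satisfies \textup{(A2)},
\textup{(A3)} and \textup{(A6)}. If $X$ is completely metrizable, we
can require \textup{(A7)} in addition.
\end{thm}

\begin{rmk}
Our extensor has the form $d(r(x),r(y))\lor v(x,y)$, where $r$ is a
retraction and $v$ is a variant of Hausdorff's pseudometric vanishing
on $A$ \cite{Ha}. This form comes from \cite{I}. There $v$ depends on
$d$, the map $r$ must be uniformly continuous, and the construction
passes through Dedekind completions and Hahn fields. The closest later
proof is Ishiki's \cite[Theorem 4.7]{I2}, for real-valued metrics.
There $v$ is independent of $d$, but one needs a metric quotient $X/A$,
its zero-dimensionality and completeness, and a closed embedding of $X$
into $A\times(X/A)$ obtained from a retraction with additional metric
properties. We replace the distance from $x$ to $A$ by the distance
from $x$ to $r(x)$. No infimum or quotient is then needed, any
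retraction will do, and both the topology and the completeness follow
from the single inequality \eqref{eq:key}.
\end{rmk}

Niemytzki and Tychonoff \cite{NT} characterized compact metrizable
spaces by the completeness of all compatible metrics. A space is
\emph{finally $\kappa$-compact} if each of its open covers has a
subcover of size less than $\kappa$. In \cite{I}, the following
analogue is deduced from the extension theorem. We prove it directly.

\begin{thm}\label{thm:compact}
For $\kappa\in\MG(X)$, the following are equivalent.
\begin{enumerate}
\item The space $X$ is finally $\kappa$-compact.
\item For some $G\in\GRP(\kappa)$, all members of $\met(X;G)$ are complete.
\item For every $G\in\GRP(\kappa)$, all members of $\met(X;G)$ are complete.
\item For some $S\in\ORD(\kappa)$, all members of $\ult(X;S)$ are complete.
\item For every $S\in\ORD(\kappa)$, all members of $\ult(X;S)$ are complete.
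\end{enumerate}
\end{thm}

We finally describe the counterexamples. Stares and Vaughan \cite{SV}
showed that $2^{\omega_{1}}$ with the countable box topology lacks the
Dugundji extension property. A retraction $r$ yields the extender
$f\mapsto f\circ r$, so their theorem already contradicts
\cite[Theorem 1.1]{I} and the claim of van Douwen quoted in \cite{I}.
Part (1) below is due to L\"ucke and Schlicht
\cite[Proposition 1.4]{LS}. Parts (2) and (3), like the implication
$(3)\Rightarrow(1)$ in Theorem \ref{thm:extensor}, appear to be new.

\begin{thm}\label{thm:counter}
Let $\kappa$ be uncountable. Let $X$ be the power set of $\kappa$, with
basic open sets $[x]_{\alpha}=\{\,y\mid y\cap\alpha=x\cap\alpha\,\}$
for $x\in X$ and $\alpha<\kappa$. Let $A$ be the set of finite subsets
of $\kappa$. Then $\kappa\in\MG(X)$, the set $A$ is closed, and the
following hold.
\begin{enumerate}
\item The set $A$ is not a retract of $X$.
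\item For some $G\in\GRP(\kappa)$, there is $d\in\met(A;G)$ with no
extension in $\met(X;G)$.
\item For every $G\in\GRP(\kappa)$, there is a g-characteristic
$S\subseteq G$ such that no map $\ult(A;S)\to\ult(X;S)$ satisfies
\textup{(A2)} and \textup{(A3)}.
\end{enumerate}
\end{thm}

Thus, for uncountable $\kappa$, no choice of the group rescues
\cite[Theorem 1.2]{I}.

\begin{rmk}
The gap lies in the proof of \cite[Theorem 3.1]{I}. The infimum
$\varrho$ of the distances from $x$ to $A$ is taken in a subset $S$ of
an ordered field. From $\varrho<\tau\varrho$ it is inferred that some
$a\in A$ has $d(x,a)\le\tau\varrho$. However, $\tau\varrho$ need not
belong to $S$, and it may still lie below all these distances.
\end{rmk}

Section \ref{sec:pre} translates metrics into sequences of partitions.
Section \ref{sec:ret} constructs retractions. Section \ref{sec:ext}
proves Theorems \ref{thm:extensor}--\ref{thm:compact}, and Section
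\ref{sec:counter} proves Theorem \ref{thm:counter}. Section
\ref{sec:table} lists the symbols. The extension theorem for
$\kappa=\omega_{0}$ needs only Lemmas \ref{lem:scale}, \ref{lem:tower}
and \ref{lem:retract} and Proposition \ref{prop:formula}.

\section{Preliminaries}\label{sec:pre}

\subsection{Order structures}

\begin{lem}\label{lem:scale}
If $G\in\GRP(\kappa)$ and $S$ is g-characteristic in $G$, then
$S\in\ORD(\kappa)$.
\end{lem}

\begin{proof}
Take a rapid scale $(\delta_{\alpha})$. By the regularity of $\kappa$,
fewer than $\kappa$ positive elements of $G$ always have a positive
strict lower bound. So we can recursively choose
$\epsilon_{\alpha}\in S\setminus\{0\}$ below $\delta_{\alpha}$ and
below all $\epsilon_{\beta}$ with $\beta<\alpha$.
\end{proof}

For a well-ordered set $I$, we order the group $\zz^{I}$
\emph{lexicographically}: an element is positive if its first non-zero
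coordinate is positive. The elements vanishing on a given initial
segment of $I$ form a convex subgroup. If $u$ is the unit vector at
$i$, then $|g|\ll u$ if and only if $g$ vanishes at all indices
$\le i$.

\subsection{Metric structures}

The description of generalized metrics by partitions is standard; see
\cite{NR}. We prove the form that we need.

\begin{df}
A \emph{$\kappa$-tower} on a space $X$ is a sequence
$(P_{\alpha})_{\alpha<\kappa}$ of partitions of $X$ into non-empty open
sets, each refining the earlier ones, with the following property. If
$[x]_{\alpha}$ denotes the member of $P_{\alpha}$ containing $x$, then
the sets $[x]_{\alpha}$ form a neighborhood base at $x$ with
intersection $\{x\}$. The members of $P_{\alpha}$ are the \emph{cells
of level $\alpha$}. The tower is \emph{complete} if every filter
containing a cell of each level converges.

A metric or ultrametric $d$ is \emph{equivalent} to the tower if each
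of the relations $[x]_{\alpha}=[y]_{\alpha}$ contains one of the
relations $d(x,y)<\epsilon$ with $\epsilon>0$, and vice versa.
\end{df}

In this case $d$ induces the topology of $X$, and a filter is
$d$-Cauchy exactly when it contains a cell of each level. Hence $d$ is
complete if and only if the tower is.

\begin{lem}\label{lem:tower}
Let $G\in\GRP(\kappa)$, and let $S\in\ORD(\kappa)$ have a scale
$(\epsilon_{\alpha})$.
\begin{enumerate}
\item Every $d$ in $\met(X;G)$ or in $\ult(X;S)$ is equivalent to a
$\kappa$-tower.
\item Every $\kappa$-tower on $X$ is equivalent to some
$h\in\ult(X;S)$ with $h\le\epsilon_{0}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $d\in\met(X;G)$, and take a rapid scale $(\delta_{\alpha})$. If
$s,t\ll\delta_{\alpha}$, then $s+t\le2(s\lor t)\ll\delta_{\alpha}$. So
$d(x,y)\ll\delta_{\alpha}$ is an equivalence relation. It follows from
$d(x,y)<\delta_{\alpha+1}$ and implies $d(x,y)<\delta_{\alpha}$. Let
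$P_{\alpha}$ be the set of its classes. For $d\in\ult(X;S)$, use the
equivalence relations $d(x,y)<\epsilon_{\alpha}$ instead.

(2) Put $h(x,x)=0$. For $x\ne y$, put $h(x,y)=\epsilon_{\alpha}$, where
$\alpha$ is the least level at which $x$ and $y$ lie in different
cells. Any third point is separated from $x$ or from $y$ at that level,
so $h$ is an ultrametric. Moreover, $h(x,y)<\epsilon_{\alpha}$ if and
only if $[x]_{\alpha}=[y]_{\alpha}$.
\end{proof}

\begin{lem}\label{lem:partition}
Let $\mathcal{U}$ be a family of open sets in a space with a
$\kappa$-tower. For $x\in\bigcup\mathcal{U}$, put $W(x)=[x]_{\alpha}$,
where $\alpha$ is least such that $[x]_{\alpha}$ lies in a member of
$\mathcal{U}$. Then the sets $W(x)$ form a partition of
$\bigcup\mathcal{U}$.
\end{lem}

\begin{proof}
If $y\in W(x)$ and $\alpha$ is as above, then $[y]_{\beta}=[x]_{\beta}$
for all $\beta\le\alpha$. Hence $W(y)=W(x)$.
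\end{proof}

\section{Retractions}\label{sec:ret}

In this section, $A$ is a non-empty closed subset of a space $X$ with a
$\kappa$-tower.

\subsection{Proof of Theorem \ref{thm:retract}}

\begin{lem}\label{lem:retract}
If $\kappa=\omega_{0}$, there is a retraction $r\colon X\to A$ such
that $[x]_{n}=[y]_{n}$ implies $[r(x)]_{n}=[r(y)]_{n}$.
\end{lem}

\begin{proof}
Let $A(x)$ be the set of points of $A$ lying in all those cells
$[x]_{n}$ that meet $A$. If $x\in A$, then $A(x)=\{x\}$. If $x\notin A$,
only finitely many of the nested cells $[x]_{n}$ meet $A$, so
$A(x)\ne\emptyset$. Well-order $A$, and let $r(x)$ be the first point
of $A(x)$.

Suppose that $[x]_{n}=[y]_{n}$. If this cell meets $A$, it contains
$r(x)$ and $r(y)$. Otherwise $A(x)=A(y)$, and so $r(x)=r(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:retract}]
Apply Lemma \ref{lem:retract} to a tower equivalent to $d$, which
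exists by Lemma \ref{lem:tower}.
\end{proof}

\subsection{A criterion for retracts}

The next lemma holds for every $\kappa$.

\begin{lem}\label{lem:criterion}
If a map $p\colon X\to A$ fixes each point of $A$ and is continuous at
each point of $A$, then $A$ is a retract of $X$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:partition} to $\{X\setminus A\}$, and choose a
point in each of the resulting cells. Let $q(x)$ be the chosen point of
$W(x)$ for $x\notin A$, and put $q(a)=a$ for $a\in A$. If $a\in A$ and
$x\in[a]_{\alpha}\setminus A$, then $W(x)$ has level greater than
$\alpha$, so $q(x)\in[a]_{\alpha}$. Hence $p\circ q$ is continuous at
each point of $A$. It fixes $A$ pointwise and is locally constant on
the open set $X\setminus A$.
\end{proof}

\section{Extensors of metrics and ultrametrics}\label{sec:ext}

\subsection{Proofs of Theorems \ref{thm:extensor} and \ref{thm:ult}}

For a map $r$, we write $r^{*}d(x,y)=d(r(x),r(y))$. In the next
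proposition $G$ is arbitrary; in particular, $G=\rr$ is allowed.

\begin{prop}\label{prop:formula}
Let $S$ be g-characteristic in $G$, let $h\in\ult(X;S)$, and let
$r\colon X\to A$ be a retraction. Put
\[
k=h\lor r^{*}h,\qquad \rho(x)=h(x,r(x)),\qquad
v(x,y)=k(x,y)\land\bigl(\rho(x)\lor\rho(y)\bigr).
\]
Then
\[
\Phi(d)=r^{*}d\lor v
\]
defines a map $\met(A;G)\to\met(X;G)$ satisfying \textup{(A1)--(A6)}.
It satisfies \textup{(A7)} if $h$ is complete. For all
$\epsilon\in G_{\ge0}$,
\begin{equation}\label{eq:iso}
d\lor\epsilon=e\lor\epsilon\iff
\Phi(d)\lor\epsilon=\Phi(e)\lor\epsilon.
\end{equation}
\end{prop}

\begin{proof}
In the quadrilateral $x,r(x),r(y),y$, the $h$-length of each side is at
most the maximum of the other three. This gives
$\rho(y)\le\rho(x)\lor k(x,y)$ and
$h(x,y)\le\rho(x)\lor\rho(y)\lor r^{*}h(x,y)$. The second inequality
and $h\le k$ yield
\begin{equation}\label{eq:key}
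h\le v\lor r^{*}h.
\end{equation}
By the first inequality, for each $t\in S$ the set $\{\rho\le t\}$ is a
union of classes of the equivalence relation $k\le t$. The relation
$v\le t$ is obtained by merging these classes into one, so it is
transitive. Thus $v$ is an $S$-pseudo-ultrametric. It vanishes on
$A^{2}$, because $\rho$ vanishes on $A$.

As a maximum of two pseudometrics, $\Phi(d)$ is a pseudometric. If
$\Phi(d)(x,y)=0$, then $r(x)=r(y)$ and $v(x,y)=0$, so $x=y$ by
\eqref{eq:key}.

We next compare the topologies. Fix $x$, and let $y$ run through a net.
If $y\to x$, then $r(y)\to r(x)$, and hence $\Phi(d)(x,y)\to0$ because
$\Phi(d)\le r^{*}d\lor r^{*}h\lor h$. Conversely, let
$\Phi(d)(x,y)\to0$. Then $v(x,y)\to0$ and $r(y)\to r(x)$ in $A$, so
$h(x,y)\to0$ by \eqref{eq:key}. Therefore $\Phi(d)\in\met(X;G)$.

Conditions (A2)--(A6) are immediate from the formula, since $v$ is an
$S$-pseudo-ultrametric that vanishes on $A^{2}$ and does not depend on
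$d$. The identity $\Phi(d)\lor\epsilon=r^{*}(d\lor\epsilon)\lor v$ and
(A2) give \eqref{eq:iso}, which implies (A1).

Finally, let $h$ and $d$ be complete, and let $\mathcal{F}$ be a
$\Phi(d)$-Cauchy filter. Its image under $r$ is $d$-Cauchy, hence
convergent, hence $h$-Cauchy. So $\mathcal{F}$ is Cauchy for both
$r^{*}h$ and $v$. By \eqref{eq:key} it is $h$-Cauchy, and therefore it
converges.
\end{proof}

\begin{rmk}\label{rmk:strict}
If $\VV(d;\epsilon)$ is defined by strict inequalities, it is either
empty or equal to $\{\,e\mid e<\epsilon\text{ everywhere}\,\}$. We have
$\Phi(e)<\epsilon$ everywhere exactly when $e<\epsilon$ and
$v<\epsilon$ everywhere. So (A1) holds for this definition too.
\end{rmk}

\begin{rmk}\label{rmk:empty}
If $A=\emptyset$, then $\met(A;G)$ has one element. Sending it to $h$
gives all the conclusions of Proposition \ref{prop:formula}.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:extensor}]
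$(1)\Rightarrow(2)$.
By Lemma \ref{lem:tower}, the space $X$ has a $\kappa$-tower, which can
be taken complete if $\met(X;G)$ has a complete member. Lemmas
\ref{lem:scale} and \ref{lem:tower} give $h\in\ult(X;S)$ equivalent to
this tower. Now apply Proposition \ref{prop:formula}.

If $\kappa=\omega_{0}$, then (1) holds by Lemma \ref{lem:retract}. The
implication $(2)\Rightarrow(3)$ follows by taking $S=G_{\ge0}$.

$(3)\Rightarrow(1)$.
In the spirit of the Arens--Eells embedding \cite{AE}, we embed $A$
into a group each of whose elements is carried by a finite subset of
$A$. Fix a $\kappa$-tower $(P_{\alpha})$ on $X$ and a point $o\in A$.
Well-order
\[
I=\{\,(\alpha,C)\mid\alpha<\kappa,\ C\in P_{\alpha}\,\}
\]
so that lower levels come first and $(\alpha,[o]_{\alpha})$ is the
first index of level $\alpha$. A \emph{carrier} of $g\in\zz^{I}$ is a
non-empty finite subset of $A$ meeting every $C$ with
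$g(\alpha,C)\ne0$. The elements having a carrier form a subgroup $G$ of
$\zz^{I}$, which we order lexicographically.

Let $u_{\alpha}\in G$ be the unit vector at $(\alpha,[o]_{\alpha})$.
Let $H_{\alpha}$ be the convex subgroup of $G$ consisting of the
elements that vanish at all levels $\le\alpha$. For $g\in G$,
\begin{equation}\label{eq:H}
|g|<u_{\alpha+1}\implies g\in H_{\alpha}\implies|g|\ll u_{\alpha}.
\end{equation}
Since $u_{\beta}\in H_{\alpha}$ for $\beta>\alpha$ and
$\bigcap_{\alpha}H_{\alpha}=\{0\}$, the sequence $(u_{\alpha})$ is a
rapid scale. So $G\in\GRP(\kappa)$.

For $a\in A$, define $j(a)\in G$ by $j(a)(\alpha,C)=1$ if $a\in C$, and
$j(a)(\alpha,C)=0$ otherwise. Then $j(a)-j(b)\in H_{\alpha}$ if and
only if $[a]_{\alpha}=[b]_{\alpha}$. Hence $d(a,b)=|j(a)-j(b)|$ belongs
to $\met(A;G)$. The choice of the well-ordering gives $j(a)\le j(o)$,
so $j(a)=j(o)-d(a,o)$.

By (3), $d$ extends to some $D\in\met(X;G)$. Put $f(x)=j(o)-D(x,o)$.
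The triangle inequality gives
\[
|f(x)-j(a)|\le D(x,a)\qquad(x\in X,\ a\in A).
\]
For each $x\in X$, choose a carrier $F(x)$ of $f(x)$ and a point
$p(x)\in F(x)$ minimizing $|f(x)-j(p(x))|$.

Suppose that $a\in A$ and $D(x,a)<u_{\alpha+1}$. By \eqref{eq:H}, we
have $f(x)-j(a)\in H_{\alpha}$. In particular,
$f(x)(\alpha,[a]_{\alpha})=1$, so $F(x)$ contains a point
$b\in[a]_{\alpha}$. Then $f(x)-j(b)\in H_{\alpha}$, and minimality and
convexity give $f(x)-j(p(x))\in H_{\alpha}$. It follows that
$j(p(x))-j(a)\in H_{\alpha}$, that is, $p(x)\in[a]_{\alpha}$. Thus $p$
fixes each point of $A$ and is continuous there. Lemma
\ref{lem:criterion} now gives (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ult}]
Both $\rr_{\ge0}$ and $S$ belong to $\ORD(\omega_{0})$. So Lemma
\ref{lem:tower} gives an $\omega_{0}$-tower on $X$ and an equivalent
$h\in\ult(X;S)$. By Remark \ref{rmk:empty}, we may assume
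$A\ne\emptyset$. Lemma \ref{lem:retract} gives a retraction onto $A$.
Apply Proposition \ref{prop:formula} with $G=\rr$, and let $\Upsilon$
be the restriction of $\Phi$ to $\ult(A;S)$. It is isometric by
\eqref{eq:iso}.

If $X$ has a complete compatible metric $m$, we choose the tower as
follows. Lemma \ref{lem:partition} gives partitions $Q_{n}$ of $X$ into
open sets of $m$-diameter at most $2^{-n}$. The common refinements of
$Q_{0},\dots,Q_{n}$ form a tower. It is complete, since a filter
containing a cell of each level is $m$-Cauchy. Then $h$ is complete,
and (A7) holds.
\end{proof}

\subsection{Proof of Theorem \ref{thm:compact}}

\begin{proof}
By Lemma \ref{lem:tower}, statement (4), and likewise statement (5), is
equivalent to the completeness of all $\kappa$-towers on $X$. The same
holds for (2) and (3), because $G_{\ge0}\in\ORD(\kappa)$ and
$\ult(X;G_{\ge0})\subseteq\met(X;G)$ for $G\in\GRP(\kappa)$. It remains
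to show that this property is equivalent to (1).

Assume (1), and let a filter contain a cell $C_{\alpha}$ of each level
of a tower. These cells are non-empty, clopen and decreasing. By the
regularity of $\kappa$, fewer than $\kappa$ of their complements cannot
cover $X$. So the cells have a common point, and the filter converges
to it.

Conversely, suppose that some open cover has no subcover of size less
than $\kappa$. Fix a $\kappa$-tower $(P_{\alpha})$. Lemma
\ref{lem:partition} refines the cover to an open partition, which must
have at least $\kappa$ members. Merging members, we get a partition
$\{U_{\beta}\}_{\beta<\kappa}$ of $X$ into non-empty open sets. Let
$P'_{\alpha}$ consist of $V_{\alpha}=\bigcup_{\beta\ge\alpha}U_{\beta}$
and the non-empty sets $C\cap U_{\beta}$ with $C\in P_{\alpha}$ and
$\beta<\alpha$. Then $(P'_{\alpha})$ is a tower. The filter generated
by the cells $V_{\alpha}$ has no limit, since
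$U_{\beta}\cap V_{\beta+1}=\emptyset$. So this tower is not complete.
\end{proof}

\section{Counterexamples}\label{sec:counter}

Let $\kappa$, $X$ and $A$ be as in Theorem \ref{thm:counter}. The sets
$[x]_{\alpha}$ form a $\kappa$-tower on $X$. All three parts of the
theorem rest on the following recursion, which is taken from the proof
of \cite[Proposition 1.4]{LS}. The argument for part (3) is akin to the
known obstructions to monotone extenders of unbounded functions; see
\cite{HL,BBY}.

\begin{lem}\label{lem:diagonal}
Let a neighborhood $N(a)$ of $a$ in $X$ be given for each non-empty
$a\in A$. There are $\xi_{0}<\xi_{1}<\cdots$ in $\kappa$ such that the
sets $x=\{\,\xi_{n}\mid n<\omega_{0}\,\}$ and
$a_{n}=\{\xi_{0},\dots,\xi_{n-1}\}$ satisfy $x\in N(a_{n})$ for all
$n\ge1$.
\end{lem}

\begin{proof}
Put $\xi_{0}=0$. Given $a_{n}$, choose $\xi_{n}>\xi_{n-1}$ with
$[a_{n}]_{\xi_{n}}\subseteq N(a_{n})$. Since $x\cap\xi_{n}=a_{n}$, we
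have $x\in[a_{n}]_{\xi_{n}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $G_{0}$ be the group of finitely supported functions
$\kappa\to\zz$, ordered lexicographically. Its unit vectors
$u_{\alpha}$ form a rapid scale, so $G_{0}\in\GRP(\kappa)$. Lemma
\ref{lem:tower}, applied with $S=(G_{0})_{\ge0}$, gives
$\kappa\in\MG(X)$. Since $\kappa$ is regular and uncountable, every
infinite $y\in X$ has $y\cap\alpha$ infinite for some $\alpha<\kappa$.
Then $[y]_{\alpha}$ misses $A$. Hence $A$ is closed.

(1) Given a retraction $r$, apply Lemma \ref{lem:diagonal} to the open
sets $N(a)=\{\,y\mid a\subseteq r(y)\,\}$. Then the finite set $r(x)$
contains every $a_{n}$, which is impossible.

(2) Let $1_{a}\in G_{0}$ be the indicator function of $a\in A$, and put
$d(a,b)=|1_{a}-1_{b}|$. We have $d(a,b)\ll u_{\alpha}$ if and only if
$[a]_{\alpha+1}=[b]_{\alpha+1}$, so $d\in\met(A;G_{0})$. Suppose that
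$D\in\met(X;G_{0})$ extends $d$. Apply Lemma \ref{lem:diagonal} to
\[
N(a)=\{\,y\mid D(y,a)<u_{(\max a)+1}\,\}.
\]
Since $D(a_{n},\emptyset)=1_{a_{n}}$, the triangle inequality gives
\[
|D(x,\emptyset)-1_{a_{n}}|\le D(x,a_{n})\ll u_{\xi_{n-1}}.
\]
So the function $D(x,\emptyset)$ takes the value $1$ at $\xi_{n-1}$ for
every $n\ge1$. This contradicts the finiteness of its support.

(3) Take a rapid scale $(\delta_{\alpha})$ in $G$, and put
\[
S=\{0\}\cup\{\,\delta_{\alpha}\mid\alpha<\kappa\,\}
\cup\{\,n\delta_{0}\mid n\ge1\,\}.
\]
Lemma \ref{lem:tower} gives $h\in\ult(A;S)$ with $h\le\delta_{0}$. For
non-empty $a\in A$ and for $b,c\in A$, define
\[
d_{a}(b,c)=
\begin{cases}
\card(a)\cdot\delta_{0} & \text{if exactly one of $b,c$ includes $a$,}\\
h(b,c) & \text{otherwise.}
\end{cases}
\]
This is the maximum of $h$ and a two-valued pseudo-ultrametric. It
agrees with $h$ inside each cell of level $(\max a)+1$. Hence
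$d_{a}\in\ult(A;S)$.

Suppose that $\Phi\colon\ult(A;S)\to\ult(X;S)$ satisfies (A2) and (A3).
Apply Lemma \ref{lem:diagonal} to
$N(a)=\{\,y\mid\Phi(d_{a})(y,a)<\delta_{0}\,\}$, and put
$e=\max_{n\ge1}d_{a_{n}}$. This maximum exists at each pair of points,
since a finite set includes only finitely many $a_{n}$. The ultrametric
$e$ dominates $h$ and agrees with $h$ inside each cell of level
$\sup_{n}\xi_{n}<\kappa$. So $e\in\ult(A;S)$. For all $n\ge1$,
\[
\Phi(e)(x,\emptyset)\ge\Phi(d_{a_{n}})(x,\emptyset)
\ge d_{a_{n}}(a_{n},\emptyset)-\Phi(d_{a_{n}})(x,a_{n})
>(n-1)\delta_{0}.
\]
No element of $S$ has this property, which is a contradiction.
\end{proof}

\section{Table of symbols}\label{sec:table}

\begin{center}
\begin{tabular}{|l|p{0.68\textwidth}|}
\hline
Symbol & Description\\
\hline\hline
$s\ll t$ & $ns<t$ for every integer $n\ge1$.\\ \hline
$\GRP(\kappa)$ & Ordered groups with a rapid scale of length $\kappa$.\\ \hline
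$\ORD(\kappa)$ & Ordered sets with a least element and a scale of
length $\kappa$.\\ \hline
$\met(X;G)$ & Compatible $G$-metrics on $X$.\\ \hline
$\ult(X;S)$ & Compatible $S$-ultrametrics on $X$.\\ \hline
$\MG(X)$ & Metrizable gauges of $X$.\\ \hline
$\VV(d;\epsilon)$ & Metrics $e$ with $e\lor\epsilon=d\lor\epsilon$.\\ \hline
$\UD_{X}^{S}$ & The distance on $\ult(X;S)$ in Theorem \ref{thm:ult}.\\ \hline
$[x]_{\alpha}$ & The cell of level $\alpha$ containing $x$.\\ \hline
$r^{*}d$ & The function $(x,y)\mapsto d(r(x),r(y))$.\\ \hline
\end{tabular}
\end{center}

\end{document}
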